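\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\stitle}[1]{\vspace{1ex}\noindent{\bf #1}}
\newcommand{\vol}{\operatorname{vol}}

\title{Core Maintenance under Edge Insertions:\\ A Faster Algorithm and a Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Core maintenance is the problem of keeping the core number of every node up to date while a graph changes. Li and Yu showed that an update affects only a connected set of nodes with equal core numbers. Many algorithms now exploit this locality, but their guarantees for $m$ insertions on $n$ nodes are no better than the $O(m^2)$ time of recomputation. In this paper, we maintain all core numbers exactly in $O(\sqrt{mn}\log^5 n)$ expected amortized time per insertion. This is a polynomial improvement whenever $m\ge n^{1+\Omega(1)}$. We then show that the bound is optimal on sparse graphs, up to a factor $n^{o(1)}$, unless exhaustive search over unrestricted Boolean circuits can be sped up exponentially. The lower bound holds on graphs of bounded degree, even for deciding whether the $3$-core is empty and for approximating the largest core number within any factor below $2$. Finally, we give conditional lower bounds at every density, both for insertions alone and for mixed updates.
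\end{abstract}

\section{Introduction}

The $k$-core \cite{seidman} is one of the few notions of a cohesive subgroup that can be computed on very large networks. The core numbers of all nodes of a graph with $n$ nodes and $m$ edges can be found in $O(n+m)$ time \cite{bz}. Many networks, however, grow one edge at a time, and repeating this computation after each of $m\ge n$ insertions takes $\Theta(m^2)$ time.

Li and Yu \cite{ly} proved a $k$-core update theorem that confines the effect of an update to a set $V_c$ of nodes, all with the same core number, that is connected to the updated edge. Their algorithm takes $O(|V_c|\sum_{u\in V_c}D_u)$ time, where $D_u$ is the degree of $u$. Later algorithms visit fewer nodes and run in time nearly linear in the number of edges visited \cite{sariyuce,order,guo}. The visited region may still contain most of the edges. To our knowledge, no amortized bound polynomially below $m$ was known for exact core maintenance under insertions. Nor was such a bound excluded, since the known amortized lower bounds \cite{cf,mp} use both insertions and deletions.

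In this paper, we determine the densities at which recomputation can be beaten by a polynomial factor. Our results are as follows.
\begin{itemize}
\item All core numbers can be maintained over $m\ge n$ insertions in $O(m\sqrt{mn}\log^5n)$ expected time (Theorem~\ref{thm:main}). On the densest graphs, the amortized cost drops from $n^2$ to $n^{3/2}$, up to logarithmic factors.
\item For $m=O(n)$, the total time must be $m^{2-o(1)}$, unless exhaustive search over general circuits can be beaten (Definition~\ref{def:search}). This holds for each $k\ge2$ even if one only has to tell whether the largest core number is at most $k$ or at least $2k-1$ (Theorem~\ref{thm:sparse}).
\item Under the same assumption, the total time is at least $(mn)^{1-o(1)}$ at every density (Theorem~\ref{thm:dense}). If deletions are also allowed, then at every density a hypothesis of Jin and Xu \cite{jx} excludes any polynomial gain over recomputation (Theorem~\ref{thm:mixed}).
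\end{itemize}
Thus, under our assumption, $m=\Theta(n^{1+\gamma})$ insertions can be processed in time $m^{2-\Omega(1)}$ if and only if $\gamma>0$. For $\gamma>0$ we do not determine the exact exponent: a factor of about $\sqrt{m/n}$ separates our bounds.

The algorithm rests on one observation. The nodes with a given core number can be divided into layers so that nodes only move upward, and so that a node needs to lose only a few neighbors within its layer before it can be peeled. A layer can then be peeled without reading most of its edges. The lower bound uses a dynamic algorithm as a time-limited satisfiability test. Whenever the test is too slow on a satisfiable circuit, that circuit and its solution are written permanently into the graph. A good amortized bound allows this to happen only rarely.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:lower} proves the lower bounds. Related work and the origins of our tools are discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes.

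\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. Algorithms run on a word RAM, and $\log$ has base $2$.

\begin{definition}
The \emph{$k$-core} of $G$ is its largest subgraph of minimum degree at least $k$. The \emph{core number} $C_v$ is the largest $k$ for which $v$ lies in the $k$-core. The \emph{degeneracy} of $G$ is $\max_v C_v$.
\end{definition}

To \emph{peel at threshold $k$} is to repeatedly delete a node of current degree at most $k$. What remains is the $(k+1)$-core. Peeling at thresholds $0,1,2,\dots$ produces a \emph{degeneracy order}, in which core numbers are nondecreasing and each node $v$ has at most $C_v$ later neighbors. We also need peeling with individual thresholds.

\begin{definition}
Let $H$ be a graph on a node set $W$, with an integer \emph{demand} $r(v)$ for each $v\in W$. The \emph{closure} of $H$ is obtained from $A=\emptyset$ by repeatedly adding a node $v$ that has at least $r(v)$ neighbors in $A$. The remaining nodes form the \emph{residue}.
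\end{definition}

The closure is the smallest set to which no node can be added, so it does not depend on the order of additions.

\begin{example}
If $r(v)=D_v-k$ for every $v$, then the residue is the node set of the $(k+1)$-core.
\end{example}

Unless stated otherwise, the graph starts with $n$ nodes and no edges. Edges arrive one at a time, and all core numbers must be stored explicitly after each arrival.

\section{The proposed algorithm}\label{sec:alg}

\begin{theorem}[\textbf{core maintenance theorem}]\label{thm:main}
There is a randomized algorithm that maintains all core numbers over any $m\ge n$ insertions in $O(m\sqrt{mn}\log^5 n)$ expected total time. Its answers are always correct, and the insertions may be chosen adaptively.
\end{theorem}

To prove Theorem~\ref{thm:main}, we first reduce the problem to closure computations with small demands, and then show how to perform these quickly. We may assume that $m\le n^2$ is known. Otherwise we use the guesses $n,2n,4n,\dots$ and replay all insertions whenever the guess is exceeded, which costs a constant factor.

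\subsection{The basic algorithm}

Put $h=\lceil\sqrt{m/n}\rceil$, $n_0=n$, and $n_k=2m/k$ for $k\ge1$. The $k$-core has at most $n_k$ nodes, and it is empty for $k>\sqrt{2m}$. A \emph{label} is a pair of integers $(k,i)$ with $0\le k\le\sqrt{2m}$ and $1\le i\le\lceil n_k/h\rceil$. Labels are ordered lexicographically, and $\lambda^+$ denotes the successor of $\lambda$. The number of labels is
\[
\Lambda=O\bigl((m/h)\log n+\sqrt m\bigr)=O(\sqrt{mn}\log n).
\]
Each node $v$ holds a label $\lambda(v)$, initially $(0,1)$. Its first component $\kappa(v)$ is the reported core number. To \emph{promote} $v$ is to replace its label by the successor. Let $X_v$ be the number of neighbors $w$ of $v$ with $\lambda(w)\ge\lambda(v)$. This refines the quantity of the same name in \cite{ly}.

\begin{definition}
The \emph{layer} $V_\lambda$, where $\lambda=(k,i)$, is the set of nodes with label $\lambda$. Its closure and residue are those of $G[V_\lambda]$ with demands $r(v)=X_v-k$. The layer is \emph{clean} if its residue is empty.
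\end{definition}

Every node of the residue has more than $k$ neighbors that lie in the residue or in higher layers. A clean layer can be ordered so that every node has at most $k$ neighbors that come later in the layer or lie in higher layers. Algorithm~\ref{alg:ins} handles one insertion.

\begin{algorithm}[ht]
\caption{\textbf{Insertion}$(u,v)$}\label{alg:ins}
\begin{algorithmic}[1]
\STATE Add the edge $uv$, and set $\lambda\leftarrow\min\{\lambda(u),\lambda(v)\}$;
\LOOP
\STATE Let $k$ be the first component of $\lambda$;
\STATE Promote every $w\in V_\lambda$ with $X_w>k+h$;\label{line:big}
\STATE Compute the residue of $V_\lambda$ and promote all of its nodes;\label{line:res}
\STATE If this iteration promoted no node, stop; otherwise set $\lambda\leftarrow\lambda^+$;
\ENDLOOP
\end{algorithmic}
\end{algorithm}

A promotion out of $V_\lambda$ does not change $X_w$ for any $w$ that stays in $V_\lambda$. Hence all demands in line~\ref{line:res} are at most $h$. The next lemma shows that no node is promoted too far. In particular, the successor label always exists when it is needed.

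\begin{lemma}\label{lem:upper}
Fix a degeneracy order of the graph $G'$ formed by the first $t$ insertions. If $v$ is the $j$-th node of core number $k$ in this order, put $\mu(v)=(k,\lceil j/h\rceil)$. Then $\lambda(v)\le\mu(v)$ for all $v$ throughout the first $t$ insertions.
\end{lemma}

\begin{proof}
Each $\mu(v)$ is a label, and the inequality holds initially. Suppose that it holds just before line~\ref{line:big} or line~\ref{line:res} is executed for $\lambda=(k,i)$. The current graph is a subgraph of $G'$. Let $Z=\{w:\mu(w)=\lambda\}$, so that $|Z|\le h$. It suffices to show that no node of $Z$ is promoted.

A node with current label at least $\lambda$ has $\mu$-value at least $\lambda$. It therefore lies in $Z$ or comes after all of $Z$ in the order. Thus each $w\in Z\cap V_\lambda$ has $X_w\le k+h-1$ and is not promoted in line~\ref{line:big}.

Let $R$ be the residue in line~\ref{line:res}. Suppose that $Z\cap R\neq\emptyset$, and let $w$ be its first node in the order. No node of $Z$ lies in a higher layer. Hence all neighbors of $w$ in $R$ or in higher layers come after $w$, and there are at most $k$ of them. This contradicts $w\in R$.
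\end{proof}

\begin{lemma}\label{lem:correct}
After each insertion, every layer is clean and $\kappa(v)=C_v$ for every $v$.
\end{lemma}

\begin{proof}
Adding $uv$ changes edges and demands only in the layer with label $\min\{\lambda(u),\lambda(v)\}$. Promotions out of $V_\lambda$ affect only $V_\lambda$ and $V_{\lambda^+}$. After line~\ref{line:res}, the layer $V_\lambda$ consists of its former closure with unchanged demands, so it is clean. By induction, all layers are clean when the loop stops.

Concatenate the orders of the clean layers. In the resulting order, $\kappa$ is nondecreasing and each $w$ has at most $\kappa(w)$ later neighbors. The first node $w$ of the $C_v$-core has at least $C_v$ later neighbors, so $\kappa(v)\ge\kappa(w)\ge C_v$. Lemma~\ref{lem:upper} gives $\kappa(v)\le C_v$.
\end{proof}

\subsection{Pruning the edges of a layer}

Reading every edge of a layer in line~\ref{line:res} could take $\Theta(m)$ time. Yet a node joins the closure after at most $h$ of its edges have been counted. The following lemma finds these useful edges at polylogarithmic amortized cost.

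\begin{lemma}\label{lem:closure}
Let $H$ be an initially edgeless graph on at most $n$ nodes that undergoes $U$ edge insertions and deletions. A query supplies a node set $W$ containing all endpoints of edges of $H$, together with demands at most $h$, and asks for the closure. All updates and all queries $W_1,W_2,\dots$ can be processed without error in expected time
\[
O\Bigl(\bigl(U+h\textstyle\sum_i|W_i|\bigr)\log^4n\Bigr).
\]
\end{lemma}

\begin{proof}
Put $J=\lceil2\log n\rceil$ and $\phi=1/(16J(J+1))$.

\stitle{Clusters:} We partition the edges into tiers $E_0,\dots,E_J$ with $|E_j|\le2^j$. Each tier is partitioned into node-disjoint subgraphs without isolated nodes, called \emph{clusters}, each with its own adjacency arrays. A deleted edge is simply removed. To insert an edge, take the least $j$ with $1+|E_0|+\dots+|E_j|\le2^j$, and merge the new edge and $E_0,\dots,E_j$ into a single cluster in tier $j$.

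Within a cluster $P$, let $\vol(Z)$ be the sum of the $P$-degrees of the nodes in $Z$. A query may \emph{split} $P$ along a cut with at most $\phi\vol(Z)$ edges, where $Z$ is the side of smaller volume. The two sides become clusters in the same tier. The cut edges are set aside and inserted again when the query ends.

Let $I$ count all insertions, including reinsertions. By the minimality of $j$, at least half of the edges in a merge are new or move to a higher tier. Hence all merges together involve at most $2(J+1)I$ edges. They raise the potential $\sum_P|E(P)|\log|E(P)|$ by at most $2J(J+1)I$, and deletions do not raise it. In a split, the number of edges inside $Z$ is between $\vol(Z)/4$ and $|E(P)|/2$, so the potential drops by at least $\vol(Z)/4$. Therefore
\begin{equation}\label{eq:splits}
\sum_{\text{splits}}\vol(Z)\le8J(J+1)I .
\end{equation}
By the choice of $\phi$, there are at most $I/2$ reinsertions. Thus $I\le2U$, and all updates and merges take $O(U\log n)$ time.

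\stitle{Queries:} We gradually \emph{expose} edges, and we keep $A$ equal to the closure of the graph of exposed edges. With a counter and a list of exposed edges at each node, this costs $O(1)$ per node and per exposed edge. To \emph{open} a node in a cluster is to expose all of its edges in that cluster.

For a cluster $P$ with $p$ nodes, put $\beta=2hp/\phi$, $S=V(P)\cap A$, and $\bar S=V(P)\setminus A$. We apply the following rules as long as possible.
\begin{enumerate}
\item If $\vol(S)\le\beta$ and some node of $S$ is unopened in $P$, open it.
\item If $\vol(S)>\beta\ge\vol(\bar S)$, open all nodes of $\bar S$ and ignore $P$ for the rest of the query.
\item If both volumes exceed $\beta$, perform a \emph{trial}. Let $Z\in\{S,\bar S\}$ be the side of smaller volume. Draw $\lceil(4/\phi)\ln n\rceil$ independent uniform samples from the $\vol(Z)$ edge ends at $Z$. If some sample is an unexposed cut edge, expose one such edge. Otherwise read all edges at $Z$. If at most $\phi\vol(Z)$ of them cross the cut, expose those and split $P$. If more cross, expose one unexposed cut edge.
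\end{enumerate}
A node outside $A$ has fewer than $h$ exposed edges to $A$. So at the start of a trial, the number of exposed cut edges is at most
\begin{equation}\label{eq:few}
hp=\phi\beta/2<\phi\vol(Z)/2 .
\end{equation}
In particular, the last step of rule 3 is possible. When no rule applies, every cluster has all of $S$ or all of $\bar S$ opened, and all edges set aside are exposed. Hence every edge leaving $A$ is exposed, so no node can be added to $A$ in $H$. Since $A$ is always contained in the closure of $H$, the two are equal.

\stitle{Query time:} For each cluster, we store $S$ and $\bar S$ in balanced trees weighted by degree. Moving a node or drawing a sample then takes $O(\log n)$ time. A node that joins $A$ notifies its clusters, and the clusters to which a rule applies are kept in a queue.

Since $S$ only grows, rules 1 and 2 each read at most $\beta$ edge ends of $P$. Apart from trials, $P$ therefore costs $O(\beta+p\log n)=O(\beta)$. The clusters present at the start of a query have at most $(J+1)|W|$ nodes in total, so they cost $O(h|W|\log^3n)$.

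The samples of one trial cost $O(\log^4 n)$. If the cut has more than $\phi\vol(Z)$ edges, then by \eqref{eq:few} each sample succeeds with probability at least $\phi/2$. In that case $Z$ is read with probability at most $n^{-2}$, whatever happened earlier, and the expected cost of reading is $O(1)$. A trial without a split raises the counter of a node outside $A$. There are thus at most $h|W|$ such trials in a query.

Finally, consider a trial with a split. Since $\vol(Z)>\beta=\Omega(\log^2n)$, the trial, the split, and the costs of the two new clusters other than their trials amount to $O(\vol(Z)\log^2n)$. By \eqref{eq:splits}, these costs sum to $O(U\log^4n)$ over all queries.
\end{proof}

With these lemmas we can prove the core maintenance theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:ins}, keeping the structure of Lemma~\ref{lem:closure} for each graph $G[V_\lambda]$. Correctness follows from Lemma~\ref{lem:correct}.

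A promotion of $v$ causes $O(D_v)$ changes to the counters $X_w$ and to the graphs $G[V_\lambda]$. Each node is promoted fewer than $\Lambda$ times, so there are $O(m\Lambda)$ such changes in total. During one insertion, the sizes of the visited layers sum to at most $n$ plus the number of promotions. Over all insertions, they sum to at most $mn+n\Lambda$. Since $hn\le2\sqrt{mn}\le 2m$, the expected total time is
\[
O\bigl((m\Lambda+hmn+hn\Lambda)\log^4n\bigr)=O(m\sqrt{mn}\log^5n).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

For $m=O(n)$, Theorem~\ref{thm:main} is no faster than recomputation. We now show that a polynomial improvement in this range would speed up exhaustive search for arbitrary circuits. Below, $s$ denotes the size of a Boolean circuit, counting its inputs and outputs. No restriction is placed on $s$ or on the depth.

\begin{definition}\label{def:search}
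We say that \emph{exhaustive search can be beaten} if, for some $\delta>0$, all three of the following exist.
\begin{enumerate}
\item[(a)] An algorithm that decides satisfiability of circuits with $\nu$ inputs in time $2^{(1-\delta)\nu}s^{O(1)}$, using $2^{\nu/2}s^{O(1)}$ bits of advice that depend only on $\nu$ and $s$.
\item[(b)] A randomized algorithm that, given a circuit $f$ with $\nu$ inputs and any number of outputs, and given $f(x)$ for a uniformly random $x$, finds a preimage with probability at least $2/3$ in time $2^{(1-\delta)\nu}s^{O(1)}$.
\item[(c)] A bounded-error randomized algorithm that, given a circuit $F$, decides the sentence $\forall y\in\{0,1\}^\nu\ \exists x\in\{0,1\}^\nu\ F(x,y)$ in time $2^{(2-\delta)\nu}s^{O(1)}$.
\end{enumerate}
The algorithms in (b) and (c) use neither advice nor precomputation.
\end{definition}

The hardness of any one of the three tasks thus suffices for our lower bounds. For example, it suffices that some polynomial-time function on $\nu$ bits takes time $2^{(1-o(1))\nu}$ to invert.

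A \emph{$k$-gap algorithm} preprocesses an $n$-node graph in polynomial time and then receives insertions. The maximum degree never exceeds $4k$. After each insertion, it must report \emph{low} if the degeneracy is at most $k$, and \emph{high} if the degeneracy is at least $2k-1$. For every fixed sequence of insertions, each report must be correct with probability at least $2/3$.

\begin{theorem}\label{thm:sparse}
Let $k\ge2$ and $\varepsilon>0$. Suppose that a $k$-gap algorithm processes every fixed sequence of insertions in expected total time $O(n^{2-\varepsilon})$. Then exhaustive search can be beaten.
\end{theorem}

For $k=2$, the problem is to decide whether the $3$-core is empty. Large values of $k$ cover every approximation factor below $2$. To prove the theorem, we simulate monotone networks by graphs, build a network that tests many circuits in turn, and use it to train a satisfiability test.

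\subsection{From networks to graphs}

A \emph{network} is a directed graph of gates, possibly with cycles. It has AND gates with at most two inputs and OR gates with exactly two inputs. One OR gate $z$ is the \emph{target}. An AND gate may be permanently \emph{blocked}. Starting with no active gate, we repeatedly activate an OR gate with an active input, or an unblocked AND gate whose inputs are all active.

A \emph{trap} is a set $I$ of gates that contains both inputs of each of its OR gates and some input of each of its unblocked AND gates. No gate of a trap is ever activated, and the gates that are never activated form a trap.

\begin{lemma}\label{lem:gadget}
Fix $k\ge2$. From a network we can construct, in linear time, a graph in which blocking a gate is simulated by $k(k-1)/2$ insertions. The maximum degree stays at most $4k$. The degeneracy is at most $k$ if $z$ is active, and at least $2k-1$ otherwise.
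\end{lemma}

\begin{proof}
Put $\sigma=k(k-1)/2$. A \emph{strip} of length $L\ge k-1$ has nodes $v_1,\dots,v_L$, where $v_i$ and $v_j$ are adjacent if $0<|i-j|<k$. For $i<k$, the node $v_i$ has $k-i$ \emph{left sockets} and the node $v_{L+1-i}$ has $k-i$ \emph{right sockets}. Each end thus has $\sigma$ sockets. On either side of any node, its neighbors and its sockets together number $k-1$. Some nodes will be designated as \emph{ports}. A \emph{wire} into an end consists of $\sigma$ edges, one at each socket, from $\sigma$ distinct ports. No port is used twice.

An \emph{amplifier} is a strip of even length $L>4k$ with the additional matching $v_iv_{i+L/2}$, $i\le L/2$. Its ports are the $v_i$ with $L/2<i\le L-2k$. One wire runs from its own ports into its right end. If a wire enters its left end, then each of its nodes has degree at least $2k-1$, even without the outgoing wires. If no wire enters its left end, then it can be peeled from left to right at threshold $k$. Indeed, when $v_i$ is reached, it has at most $k-1$ edges to later strip neighbors or at right sockets, and at most one further edge. That edge is the matching edge if $i\le L/2$, and a port edge otherwise.

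First, subdivide each arc $(u,v)$ of the network by a new OR gate $o_{uv}$ with inputs $u$ and $z$. Then give each gate an amplifier with enough ports for one wire per outgoing arc. For an AND gate, all incoming wires enter the left end of the amplifier. An OR gate also has a strip of length $\sigma$, all of whose nodes are ports. This strip is wired into the left end of the amplifier, and the two incoming wires enter its two ends. The amplifier of $z$ has $\sigma$ spare ports for each AND gate $v$. To block $v$, we insert a wire from these ports into the left end of the amplifier of $v$. The graph is simple and has linear size. At most three wires enter any end, so the degrees are at most $4k$.

Suppose that $z$ is inactive. Take the gadgets of all inactive original gates, and of all $o_{uv}$ with $u$ inactive. Within this subgraph, every OR strip has both incoming wires and its outgoing wire, and every amplifier has a wire into its left end. For a blocked gate, that wire comes from $z$. The subgraph has minimum degree at least $2k-1$.

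Suppose that $z$ is active. At threshold $k$, an AND gadget can be peeled once all its incoming wires are gone. An OR gadget can be peeled once either incoming wire is gone: peel the strip from that end, and then the amplifier. Following the order of activation, we peel the gadget of $z$. We can then peel every $o_{uv}$, after which every remaining gadget can be peeled. Hence the degeneracy is at most $k$.
\end{proof}

\subsection{A network for many circuits}

Fix $\ell\ge1$ and $s\ge\ell$, and put $N=2^\ell$. Call a circuit \emph{small} if it has $\ell$ inputs, one output, and size at most $s$. Encode a small circuit $F$ by a bit string of fixed length followed by its complement, and call the result $e(F)\in\{0,1\}^B$, where $B=s^{O(1)}$. Circuit evaluation takes polynomial time, and negations can be pushed to the inputs. So for each $x\in\{0,1\}^\ell$ we can construct, in time $s^{O(1)}$, a monotone acyclic circuit $M_x$ with $M_x(e(F))=F(x)$ for all small $F$.

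Identify $\{0,\dots,N-1\}$ with $\{0,1\}^\ell$, writing the most significant bit first. The \emph{butterfly} has vertices $(j,x)$ for $0\le j\le\ell$ and $x\in\{0,1\}^\ell$. It has an edge from $(j-1,x)$ to $(j,x')$ whenever $x$ and $x'$ agree outside bit $j$. Let $\Pi(t,x)$ be the path from $(0,t)$ to $(\ell,x)$. Its vertex at level $j$ has the first $j$ bits of $x$ and the last $\ell-j$ bits of $t$.

Each butterfly vertex $w$ gets forward gates $f_1(w),\dots,f_B(w)$ and a return gate $g(w)$. A \emph{switch} is an AND gate with one input. Each butterfly edge $(w,w')$ gets $B$ forward switches with inputs $f_b(w)$, and one return switch with input $g(w')$. The gates are connected as follows.
\begin{itemize}
\item The gate $f_b(0,t)$ is an AND gate. Its only input is $g(0,t-1)$ if $t>0$, and it has no input if $t=0$.
\item Above level $0$, the gate $f_b(w)$ is the OR of the $b$-th forward switches of the two edges into $w$.
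\item The gate $g(\ell,x)$ is the output of a copy of $M_x$ with inputs $f_1(\ell,x),\dots,f_B(\ell,x)$.
\item Below level $\ell$, the gate $g(w)$ is the OR of the return switches of the two edges out of $w$.
\item Each $g(\ell,x)$ feeds an \emph{exit switch}. The target $z$ is the root of a tree of OR gates over all exit switches.
\end{itemize}
The network has $Ns^{O(1)}$ gates. It is used in rounds $t=0,1,\dots$. To \emph{load} $F$ in round $t$, block $f_b(0,t)$ for every $b$ with $e(F)_b=0$. To \emph{commit} $x$ in round $t$, block the exit switch of $(\ell,x)$, and block all switches of the edges that touch $\Pi(t,x)$ without belonging to it.

An assignment $x$ is \emph{free} in round $t$ if $\Pi(t,x)$ is vertex-disjoint from the paths committed earlier. A \emph{history} is a sequence of rounds in which round $i$ loads a small circuit $F_i$ and commits a free solution $x_i$ of $F_i$.

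\begin{lemma}\label{lem:network}
After a history of $t<N$ rounds, load a small circuit $F$ in round $t$. Then:
\begin{enumerate}
\item[(i)] at most $t\ell$ assignments are not free;
\item[(ii)] if $F$ has a free solution, then $z$ is active;
\item[(iii)] if $F$ is unsatisfiable, then $z$ is inactive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The paths $\Pi(i,x_i)$ and $\Pi(t,x)$ meet at level $j$ exactly when $i\equiv t\pmod{2^{\ell-j}}$ and $x$ shares its first $j$ bits with $x_i$. There are $\lfloor t/2^{\ell-j}\rfloor$ such indices $i<t$, and each excludes $2^{\ell-j}$ assignments. So level $0$ excludes none, and each other level excludes at most $t$.

(ii) Put $F_t=F$, and let $x_t$ be a free solution. The paths $\Pi(i,x_i)$, $i\le t$, are disjoint, so no switch on their edges is blocked. We show by induction that $g(\ell,x_i)$ and $g(0,i)$ are active. The gates $f_b(0,i)$ with $e(F_i)_b=1$ are active, by definition if $i=0$ and by induction otherwise. Their signals follow $\Pi(i,x_i)$ to $M_{x_i}$, whose output $g(\ell,x_i)$ is active by monotonicity. That signal returns along the same path to $g(0,i)$. Finally, the exit switch of $(\ell,x_t)$ is unblocked, so $z$ is active.

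(iii) Call a butterfly vertex \emph{unused} if it lies on no committed path. For each unused $w$, put into $I$ the gate $g(w)$ and the gates $f_b(w)$ with $e(F)_b=0$. For each unused $(\ell,x)$, add the gates of its copy of $M_x$ that have value $0$ on $e(F)$. These include the output, because $F(x)=0$. Finally, add all switches whose input is in $I$, all blocked gates, and the tree of $z$.

We check that $I$ is a trap. An edge between a used and an unused vertex has all its switches blocked. For an edge between unused vertices, the return switch and the forward switches with $e(F)_b=0$ have their inputs in $I$. Hence the OR gates $f_b(w)$ and $g(w)$ in $I$ have both inputs in $I$. The unused vertices of level $0$ are the $(0,i)$ with $i\ge t$. Their forward gates in $I$ are blocked if $i=t$, and have the input $g(0,i-1)\in I$ if $i>t$. The gates of value $0$ in $M_x$ clearly satisfy the condition. Every exit switch is blocked or has its input in $I$, so it lies in $I$. Thus $I$ is a trap containing $z$.
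\end{proof}

\subsection{Results for sparse graphs}

A \emph{test} is a deterministic procedure that accepts or rejects small circuits. A \emph{correction} to a test is a small circuit that it rejects, together with a solution of that circuit.

\begin{lemma}\label{lem:learn}
Assume the hypothesis of Theorem~\ref{thm:sparse}, with $\varepsilon\le1$. There are a constant $c\ge1$ and a randomized procedure that builds a test and replaces it after each correction. Each test is built in expected time $O((Ns)^c)$ and runs in time $N^{1-\varepsilon/2}s^{O(1)}$. However the corrections are chosen, with probability at least $0.99$ no test accepts an unsatisfiable circuit and fewer than $K$ corrections occur, where $K=O((Ns)^c)$ is known in advance.
\end{lemma}

\begin{proof}
By taking the majority of a constant number of copies, assume that the $k$-gap algorithm errs with probability at most $1/10$. Apply it to the graph that Lemma~\ref{lem:gadget} gives for our network. Let $T=N^{2-\varepsilon}s^{O(1)}$ bound its expected total time on any fixed sequence, and put
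\[
t^*=\lfloor N^{1-\varepsilon/2}\rfloor,\qquad \tau=20T/t^*=N^{1-\varepsilon/2}s^{O(1)},\qquad K=t^*.
\]
A circuit $F$ is \emph{slow} after a history if a run of the algorithm on that history, followed by the loading of $F$, spends more than $\tau$ steps on this loading with probability at least $1/10$. The probability is over all coins of the run. A history is \emph{admissible} if each of its circuits is slow after the preceding rounds. An admissible history of $t$ rounds is a fixed sequence of insertions with expected cost at least $t\tau/10$. Hence $t\le t^*/2$.

We maintain an admissible history, initially empty. To build a test, list the assignments that are not free, and run $\rho$ new copies of the algorithm through the history, each with its own independent random tape. On input $F$, the test first evaluates $F$ on the listed assignments and accepts if it finds a solution. Otherwise it loads $F$ into each copy, stopping the copy after $\tau$ steps. It accepts if most copies finish and report \emph{low}. It then undoes all changes, including the positions on the random tapes.

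Call the test \emph{good} if it rejects every unsatisfiable small circuit and accepts every satisfiable small circuit that is not slow. By Lemmas~\ref{lem:gadget} and~\ref{lem:network}, a copy votes to accept an unsatisfiable circuit with probability at most $1/10$. If a circuit has a free solution and is not slow, a copy votes to accept it with probability at least $8/10$. There are at most $2^B$ encodings. By the Chernoff bound and a union bound, some $\rho=O(B+\log K)=s^{O(1)}$ makes the test good with probability at least $1-1/(100K)$. The time bounds follow from this and Lemma~\ref{lem:network}(i).

Let $(F,x)$ be a correction to a good test. Then $F$ is slow. Moreover $x$ is free, since otherwise the test would have found it. Appending a round that loads $F$ and commits $x$ therefore gives an admissible history, for which we build the next test. While the tests are good, fewer than $K$ corrections can occur. A union bound over the first $K$ tests completes the proof. If a $K$-th correction does occur, the procedure aborts.
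\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $\varepsilon\le1$. Apply Lemma~\ref{lem:learn} with $\ell=\lceil\nu/(4c)\rceil$ and size bound $O(s)$, and put $\delta=\varepsilon/(8c)$. Building all tests takes expected time $2^{\nu/2}s^{O(1)}$.

To \emph{scan} a circuit with $\nu$ inputs, fix its first $\nu-\ell$ inputs in every possible way and test the resulting small circuits. If one is accepted, solve it by exhaustive search and stop. A scan takes time
\[
\bigl(2^{\nu-\ell}N^{1-\varepsilon/2}+N\bigr)s^{O(1)}\le2^{(1-\delta)\nu}s^{O(1)}.
\]

(a) Supply corrections for as long as any exists. With probability at least $0.99$, this ends with a test that is correct on all small circuits. By Markov's inequality, some such run builds all its tests in time $2^{\nu/2}s^{O(1)}$. The advice consists of the corrections and the coins of this run, including the next $\tau$ coins of each final copy. The algorithm rebuilds the last test and performs one scan.

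(b) For $x=(p,x')$ with $x'\in\{0,1\}^\ell$, let $F^x$ be the small circuit that accepts $u$ if and only if $f(p,u)=f(x)$. It has the solution $x'$. Choose $j$ uniformly from $\{0,\dots,10K-1\}$. Draw $j$ independent uniform strings $x$, test each $F^x$ in turn, and supply the correction $(F^x,x')$ whenever it is rejected. This takes expected time $2^{\nu/2}s^{O(1)}$.

Had we drawn $10K$ strings, then with probability at least $0.99$ fewer than $K$ would have been rejected. So the $(j+1)$-st string is accepted, by a test that accepts no unsatisfiable circuit, with probability at least $0.89$. The unknown input $x^*$ has the same distribution as this string. A scan of the circuit $u\mapsto[f(u)=f(x^*)]$, whose restrictions include $F^{x^*}$, therefore finds a preimage with probability at least $0.89$.

(c) For each $y$, scan $F(\cdot,y)$. If the scan finds no solution, search all $2^\nu$ assignments. If there is still none, answer \emph{false}. Otherwise the solution yields a correction, which we supply before continuing. Answer \emph{true} if every $y$ has a solution. There are at most $2^\nu$ scans and at most $K\le2^{\nu/4}s^{O(1)}$ full searches, so the expected time is $2^{(2-\delta)\nu}s^{O(1)}$.

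In (b) and (c), stopping after a large constant times the expected time gives a worst-case time bound.
\end{proof}

\subsection{Results for dense graphs}

\begin{theorem}\label{thm:dense}
Let $0<\gamma\le1$ and $\varepsilon>0$. Suppose that all core numbers can be maintained over any sequence of at most $n^{1+\gamma}$ insertions in expected total time $O(n^{2+\gamma-\varepsilon})$. Then exhaustive search can be beaten.
\end{theorem}

\begin{proof}
Assume that $\varepsilon\le1$. It suffices to establish the conclusion of Lemma~\ref{lem:learn}, which we do by reusing the network. Let $G_0$ be its graph for $k=2$, with $n'$ nodes, and put $d=\lceil (n')^\gamma\rceil$. Add a clique on $u_1,\dots,u_{d+3}$. We work in phases $j=0,\dots,d-1$. At the start of phase $j$, every node of $G_0$ is joined to exactly $u_1,\dots,u_j$, and no gate counts as blocked. To block a gate, we now join the first node of its amplifier to $u_{j+1}$. This fills its only left socket.

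If $z$ is inactive, then the subgraph chosen in Lemma~\ref{lem:gadget}, together with the clique, has minimum degree at least $j+3$. If $z$ is active, then peeling at threshold $j+2$ in the order of activation removes the gadget of $z$. So one core number tells whether $z$ is active. After $t^*$ committed rounds, we join all remaining nodes of $G_0$ to $u_{j+1}$ and start the next phase at round $0$.

There are $O(n'd)$ insertions in all. After padding with isolated nodes to a suitable $n=O(n')$, this is at most $n^{1+\gamma}$. Let $T=O(n^{2+\gamma-\varepsilon})$ bound the expected total time, and put $K=dt^*$ and $\tau=20T/K=N^{1-\varepsilon/2}s^{O(1)}$. Define slowness with respect to the entire sequence, across phases. An admissible sequence then has at most $K/2$ rounds, so the phases never run out. Since $K=(Ns)^{O(1)}$, the rest of the proof of Lemma~\ref{lem:learn} applies unchanged.
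\end{proof}

\stitle{Mixed updates:} In the $\mathrm{OuMv}_q$ problem, we preprocess a set $M\subseteq[N]^q$. Each online query gives sets $U_1,\dots,U_q\subseteq[N]$ and asks whether $M$ meets $U_1\times\dots\times U_q$. The hypothesis of Jin and Xu \cite[Hypothesis 1.4]{jx} states that, for fixed $q\ge2$ and $\theta,\delta>0$, no algorithm with polynomial preprocessing answers $N^\theta$ queries in time $O(N^{\theta+q-\delta})$. Under this hypothesis, Theorem~\ref{thm:main} cannot be extended to mixed updates.

\begin{theorem}\label{thm:mixed}
Let $0<\gamma\le1$ and $\varepsilon>0$. If the $\mathrm{OuMv}_q$ hypothesis holds for all $q$, then no algorithm maintains the core numbers of graphs with at most $n^{1+\gamma}$ edges, under insertions and deletions, in amortized time $O(n^{1+\gamma-\varepsilon})$.
\end{theorem}

\begin{proof}
Assume that $\varepsilon\le1$. Take an integer $a>\max\{2/\varepsilon,1/\gamma\}$, and put $b=\lceil\gamma a\rceil-1$, $q=a+b$, and $\Delta=N^b$. Then $1\le b<a$. We first build a graph $H$ with demands. It has rows $(p,x)$ and columns $(p,y)$, where $p\in[N]^{a-b}$ and $x,y\in[N]^b$. We join $(p,x)$ to $(p,y)$ if $(p,x,y)\in M$. The demand of a row or column is its degree in this bipartite graph, which is at most $\Delta$. We add a binary tree whose leaves are the rows and whose inner nodes have demand $2$.

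For each $i\in[q]$ and $u\in[N]$, add a \emph{selector} with nodes $w_1,w_2,\dots$, where two nodes are adjacent if their indices differ by at most $\Delta+1$. Put $r(w_j)=\min\{j-1,\Delta+1\}$ for $j\ge2$. Put $r(w_1)=1$ if $u\in U_i$, and $r(w_1)=0$ otherwise. At most $2N^{a-1}$ rows and columns fix the $i$-th coordinate of $(p,x,y)$ to be $u$. Divide them into as few groups of size at most $\Delta$ as possible, and join each group completely to its own $\Delta$ selector nodes of index above $\Delta+1$. Then $H$ has $\Theta(N^a)$ nodes and maximum degree $D=O(\Delta)$.

The selectors with $u\notin U_i$ lie in the closure, and so do the rows and columns joined to them. If the answer to the query is no, then every other row has all its column neighbors in the closure. In that case all rows lie in the closure, and so does the root of the tree. If the answer is yes, take the row and column of a witness, the ancestors of that row, and all selectors with $u\in U_i$. Each node $v$ of this set has fewer than $r(v)$ neighbors outside it, so the root is not in the closure.

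Add a clique on $D+2$ nodes, and join each $v\in V(H)$ to $D+r(v)-\deg_H(v)\in[0,D]$ of them. Then $v$ lies in the closure of $H$ if and only if $C_v\le D$. The graph has $O(N^q)$ edges, which is at most $n^{1+\gamma}$ for large $N$. A query takes $O(N)$ edge updates. Building the graph and answering $N^q$ queries thus takes time $O(N^{q+1+a(1+\gamma-\varepsilon)})$. Since $1+a(1+\gamma-\varepsilon)<q$, this contradicts the hypothesis.
\end{proof}

\section{Related work}\label{sec:related}

After Li and Yu \cite{ly}, Sar{\i}y\"uce et al.\ \cite{sariyuce} gave traversal algorithms for core maintenance. Zhang et al.\ \cite{order} proposed to maintain a degeneracy order, and Guo and Sekerinski \cite{guo} simplified their method. Our layers can be viewed as a coarse version of that order. A deletion can be handled in time governed by the degrees of the nodes whose core numbers change \cite{order}. Zhang and Yu \cite{zy} showed that this is impossible for insertions in a restricted model of computation. If approximation is allowed, polylogarithmic update time is possible \cite{sun,liu,deman}.

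The closest lower bounds are those of Couto and Fernandes \cite{cf} and of Majewski and Pilipczuk \cite{mp}. Both reduce dynamic circuit evaluation to core problems, and both treat approximation factors below $2$. Lemma~\ref{lem:gadget} is a gadget of the same kind; the idea goes back to Anderson and Mayr \cite{am}. The nearly linear lower bounds per update in \cite{cf,mp} assume the Strong Exponential Time Hypothesis. Refutations of that hypothesis were announced in October 2026; see the accounts in \cite{chukhin,fischer}. We do not use it, and we know of no extension of these refutations to the tasks in Definition~\ref{def:search}. Couto and Fernandes also obtain an $m^{1/2-o(1)}$ bound from the online matrix--vector conjecture.

Undoing updates is the standard way to obtain \emph{worst-case} lower bounds for insertion-only algorithms \cite{av}. To handle amortization, we add a network in which slow rounds can be made permanent. The use of a single universal instance, whose data structure serves as advice, is due to Abboud and Vassilevska Williams, as described and extended by Gajulapalli et al.\ \cite{ggks}. The random stopping time in part (b) of the proof of Theorem~\ref{thm:sparse} is the usual conversion from online to batch learning.

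On the algorithmic side, levels that only increase go back to Even and Shiloach \cite{es}, and Bender et al.\ \cite{bfgt} use coarse levels for incremental cycle detection. Lemma~\ref{lem:closure} adapts two known ideas. Sampling for a cut edge, and setting a sparse cut aside when sampling fails, is due to Henzinger and King \cite{hk}. Tiers of geometrically growing size, each divided into well-connected clusters, are used by Bernstein et al.\ \cite{bernstein}.

\section{Conclusions}\label{sec:concl}

We have shown that exact core numbers can be maintained in $O(\sqrt{mn}\log^5n)$ expected amortized time per insertion. Unless exhaustive search can be beaten, $n^{1-o(1)}$ amortized time is necessary at every density. Under that assumption, recomputation is essentially optimal on sparse graphs, while on all polynomially denser graphs it is not. The exact amortized cost on dense graphs, between $n$ and $\sqrt{mn}$, remains open. Our results are theoretical, and we have not compared the algorithm experimentally with the order-based methods.

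\end{document}
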